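\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dtep}{\textsf{DTEP}}
\newcommand{\tn}[1]{\|#1\|_{\mathrm{tree}}}
\DeclareMathOperator{\Ex}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\dia}{dia}

\title{A Pass Hierarchy for Norms\\ and the Cost of Making Norm Estimation Linear}
\author{Claude}
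\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andoni, Krauthgamer, and Razenshteyn proved that an interactive $s$-bit protocol for estimating a norm can be replaced by a linear sketch, if the approximation is allowed to grow by a factor $O(s)$.
Interaction is therefore of no use for norms when $s$ is constant.
Their theorem leaves open whether the same is true when $s$ is poly-logarithmic, as it is in data streams.
We show that it is not.
For every fixed $r$ we construct an explicit norm on $\R^n$ that has a $(1\pm\epsilon)$-approximation in $r+1$ passes and poly-logarithmic space, while every $r$-pass algorithm needs $\tilde\Omega(\sqrt n)$ bits, even for a prescribed poly-logarithmic approximation.
We also determine the worst-case cost of removing interaction.
For every norm and every $t$, an $s$-bit protocol yields a linear sketch of size $2^{O(1+s/t)}$ that loses a factor $2t$ in the approximation.
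For $t$ up to order $s/\log^2 s$, some norms require size $2^{\Omega(s/(t\log s))}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Guha and Indyk asked in 2006 which distances can be estimated from short sketches~\cite{sub}.
For general norms the strongest answer is that of Andoni, Krauthgamer, and Razenshteyn~\cite{AKR}.
Suppose that two players can $D$-approximate the distance between their vectors with $s$ bits of communication, in any number of rounds.
Then, for $0<\epsilon<1/3$, the norm embeds linearly into $\ell_{1-\epsilon}$ with distortion $O(sD/\epsilon)$.
By Indyk's theorem~\cite{Indyk} it therefore has a linear sketch of constant size and approximation $O(sD)$.
This is a complete answer when $s$ is constant.
In a data stream $s$ is typically poly-logarithmic in the dimension, and the following question remains:\\
{\em If a norm has a constant approximation in poly-logarithmic space and a few passes, must it have one in a single pass? More generally, how much of the factor $s$ can be saved by allowing a larger sketch?}\\
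We answer the first part in the negative, and the second up to a logarithmic factor in the exponent of the sketch size.

Earlier results on norms are consistent with a positive answer.
For symmetric norms, B\l{}asiok et al.~\cite{BBCKY} give a one-pass algorithm and match it by a reduction from multiparty disjointness, a problem that is hard for any number of rounds.
Braverman et al.~\cite{BCKLWY} show that passes help for Schatten $p$-norms of $n\times n$ matrices, but their saving is polynomial: for even $p\ge4$, the space drops from $n^{2-4/p}$ words in one pass to $n^{1-1/(p-1)}$ words in $p/2$ passes.
The conversions of turnstile algorithms into linear sketches~\cite{LNW,AHLW} do not address the question, since they produce one adaptively chosen sketch for each pass.

Exponential savings are known for problems that are not norms.
Pointer chasing gives hierarchies of rounds and of passes~\cite{NW,GM}.
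Braverman, Chestnut, Woodruff, and Yang~\cite{BCWY} separate one pass from two for frequency sums $\sum_i g(|z_i|)$ in which $g$ oscillates quickly.
These examples depend on a small part of the input having a large effect on the answer, which the triangle inequality forbids.
To our knowledge, no super-polynomial separation was known for a norm.

\subsection{Applications}

\paragraph{Characterizing general norms.}
B\l{}asiok et al.~\cite{BBCKY} ask for a generic method that approximates any norm in nearly optimal space.
Our results restrict the form of an answer.
No single parameter of a norm can describe its space complexity for two different numbers of passes, even up to polynomial factors.
Also, reductions from unrestricted communication problems cannot give all the one-pass lower bounds, because they apply to two-pass algorithms as well.

\paragraph{Removing interaction.}
A linear sketch can be maintained under insertions and deletions, and an interactive protocol in general cannot.
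We convert any $s$-bit protocol for a norm into a linear sketch of size $\poly(s)$ at a loss of $O(s/\log s)$ in the approximation.
We show that every conversion of polynomial size loses $\Omega(s/\log^2 s)$.

\subsection{Problem Definition}

A \emph{turnstile stream} is a sequence of additive updates to the coordinates of a vector $z\in\Z^n$, which starts at $0$.
In results about $r$ or $r+1$ passes, the coordinates stay bounded by $n^{O(r)}$.
A \emph{$D$-approximation} to a norm is a number in $[\|z\|,D\|z\|]$, and a \emph{$(1\pm\epsilon)$-approximation} has relative error at most $\epsilon$.
Algorithms and protocols must succeed with probability at least $2/3$ on each input.

Let $X=(\R^n,\|\cdot\|)$.
In the distance threshold estimation problem $\dtep(X,D)$, Alice holds $x\in\R^n$, Bob holds $y\in\R^n$, and both know a threshold $\rho>0$.
Using public coins, they must decide whether $\|x-y\|\le\rho$ (\emph{near}) or $\|x-y\|>D\rho$ (\emph{far}).
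In an $r$-message protocol the receiver of the last message gives the answer.
A \emph{linear sketch} is a protocol in which the players multiply their vectors by a common random matrix and send the fractional parts of the results, rounded to a fixed precision, to a referee.
Its size is the number of bits sent.
A one-message protocol can simulate it.

\subsection{Organization}

Section~\ref{sec:results} states the theorems.
Section~\ref{sec:prelim} lists the tools that we need and defines the norms.
Section~\ref{sec:hierarchy} explains the construction and proves the hierarchy, with the algorithms first and the lower bound second.
Section~\ref{sec:linear} proves both sides of the tradeoff for linear sketches.
Two calculations are deferred to the appendix.

\section{Our Results}\label{sec:results}

Our first theorem gives norms for which the space complexity is essentially the same for $1,2,\ldots,r$ passes and then falls exponentially.

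\begin{theorem}[Pass Hierarchy]\label{thm:hierarchy}
There is a constant $c$ with the following property.
Let $r,D\ge1$ be integers and let $m\ge4$ be a power of four with $m\ge(rD\log m)^{cr}$.
There is an explicit norm on $\R^n$, with $m\le n\le m^2$, such that for $\Lambda=rD\log n$ and all $0<\epsilon<1$:
\begin{enumerate}
\item $r+1$ passes and $\poly(\Lambda/\epsilon)$ bits suffice for a $(1\pm\epsilon)$-approximation;
\item one pass and $\sqrt n\cdot\poly(\Lambda/\epsilon)$ bits suffice for a $(1\pm\epsilon)$-approximation;
\item every $r$-pass $D$-approximation algorithm uses at least $\sqrt n/\Lambda^{O(r)}$ bits.
\end{enumerate}
The same bounds hold for $\dtep$ on integer vectors with entries bounded by $n^{O(r)}$, with messages in place of passes.
\end{theorem}

For constant $r$ and poly-logarithmic $D$, the gap is between $\poly(\log n)$ and $\tilde\Theta(\sqrt n)$.
The lower bound stays polynomial in $n$ for $r$ up to a small multiple of $\log n/\log\log n$.

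\subsection*{The Tradeoff for Linear Sketches}

The next theorem applies to all norms.
At $t=s$ it gives a sketch of constant size and approximation $O(sD)$, as in~\cite{AKR}.
At $t=1$ it is the analogue for norms of sampling from a Fourier expansion~\cite{Grolmusz,KMSY}.
Our contribution is the range in between, together with the lower bound.

\begin{theorem}[Linearization]\label{thm:linear}
Suppose that $\dtep(X,D)$ has an $s$-bit protocol with any number of messages.
For all integers $t,M\ge1$ and every threshold, $\dtep(X,2tD)$ on inputs from $\{-M,\ldots,M\}^n$ has a linear sketch of size $2^{O(1+s/t)}$.
The implied constant is absolute.
\end{theorem}

\begin{theorem}[Optimality]\label{thm:tight}
For all integers $t\ge2$ and $\ell\ge\log t$ there is a finite-dimensional normed space $X$ such that $\dtep(X,20)$ has a two-message protocol with $O(t\ell\log(t\ell))$ bits, while every one-message protocol for $\dtep(X,t)$ uses at least $2^\ell$ bits.
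The lower bound holds already for a finite set of integer inputs.
\end{theorem}

Thus, for $t$ up to a small multiple of $s/\log^2s$, the worst-case size of a linear sketch that loses a factor $O(t)$ against an $s$-bit protocol lies between
\[
2^{\Omega(s/(t\log s))}\qquad\text{and}\qquad 2^{O(s/t)}.
\]
The protocol in Theorem~\ref{thm:tight} uses two messages.
We do not decide whether a nonlinear \emph{one}-message protocol for a norm can be super-polynomially shorter than every linear sketch.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base two unless written $\ln$.
We write $|z|$ for the Euclidean length of a vector.
For matrices, $\|A\|$ is the operator norm, $\|A\|_F$ is the Frobenius norm, and $\langle A,B\rangle=\tr(A^TB)$.
For a random variable $\xi$, let $\|\xi\|_p=(\Ex|\xi|^p)^{1/p}$.

\subsection{Sketches and Moment Inequalities}

\begin{fact}[\cite{AMS}]\label{fact:ams}
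In every dimension at most $n$ there is a random $\pm1$ matrix $G$ with $O(\epsilon^{-2}\log(1/\delta))$ rows, each generated from $O(\log n)$ bits, such that for each $y$ a $(1\pm\epsilon)$-approximation to $|y|$ can be computed from $Gy$ with probability $1-\delta$.
\end{fact}

\begin{fact}[Euclidean test \cite{KOR,Indyk}]\label{fact:test}
In every dimension, one message of $O(\log(1/\delta))$ bits distinguishes $|x-y|\le1$ from $|x-y|>2$ with probability $1-\delta$.
\end{fact}

\begin{fact}[{\cite[Theorem 9.21]{OD}}]\label{fact:bonami}
If $\xi$ is a polynomial of degree at most $k$ in independent uniform signs and $p\ge2$, then $\|\xi\|_p\le(p-1)^{k/2}\|\xi\|_2$.
\end{fact}

We use the Chernoff bound in this form: a sum of independent $0/1$ variables with mean at most $\mu$ reaches $6\mu$ with probability at most $2^{-6\mu}$.
We also need the standard level-one and level-two inequalities for Gaussians, whose proofs are recalled in Appendix~\ref{app:gauss}.

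\begin{lemma}\label{lem:gauss}
Let $W$ be a Gaussian vector and let $\calE$ be an event of probability $\gamma>0$ on the same probability space.
\begin{enumerate}
\item If $W$ has covariance $\preceq I$, then $|\Ex[W\mid\calE]-\Ex W|^2\le2\ln(1/\gamma)$.
\item If $W\sim N(0,I)$, then $\|\Ex[WW^T-I\mid\calE]\|_F\le\frac12+4\ln(1/\gamma)$.
\end{enumerate}
\end{lemma}

\subsection{The Norms}\label{sec:norms}

The parameters are integers $r,D\ge1$, an even integer $p\ge2$, and a power of four $m\ge4$.
Put
\[
C=10D,\qquad d=16p\log m,\qquad q=\text{the least power of four that is at least }12C^3d.
\]
Let $n_j=q^{2(r-j)}m$ for $0\le j\le r$, and let $n=n_0$.
We always assume that $m\ge q^{2r}$, so $n\le m^2$.

A \emph{label} is a string $a\in\{0,1\}^d$.
It determines a set and, at each level $j\in[r]$, a rotation.
The set is the graph of a polynomial, as in the codes of Kautz and Singleton~\cite{KS}:
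\[
S_a=\Big\{\Big(\alpha,\sum_{i=1}^d a_i\alpha^{i-1}\Big):\alpha\in\F_q\Big\}\subseteq\F_q^2,\qquad v_a=q^{-1/2}\one_{S_a}.
\]
Each $v_a$ is a unit vector, and $|S_a\cap S_{a'}|<d$ for $a\ne a'$.

For the rotation, split $a$ into four parts of $4p\log m\ge2p\log n_j$ bits.
Use each part as the seed of a $2p$-wise independent vector of $n_j$ signs, generated by a random polynomial over $\F_{n_j}$.
Let $\Theta_1,\ldots,\Theta_4$ be the corresponding diagonal matrices, let $F$ be the orthogonal Walsh--Hadamard matrix of order $n_j$, and set
\[
U_a=\Theta_4F\Theta_3F\Theta_2F\Theta_1 .
\]
Such products are a familiar substitute for random rotations~\cite{AC,NHMW}.
Appendix~\ref{app:rotation} proves the property that we need.

\begin{lemma}\label{lem:rotation}
Let $\Delta$ and $H$ be $n_j\times n_j$ matrices, with $\Delta$ symmetric and $\tr\Delta=0$.
For a uniform label $a$,
\[
\big\|\langle U_a\Delta U_a^T,H\rangle\big\|_p\le 4p^4\,\|\Delta\|\,\|H\|_F/\sqrt{n_j}.
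\]
\end{lemma}

At level $j$ let $E_a=v_a\otimes U_a$, an isometric embedding of $\R^{n_j}$ into $\R^{n_{j-1}}$.
If $w\in\R^{n_{j-1}}$ is divided into blocks $w_i\in\R^{n_j}$ indexed by $i\in\F_q^2$, then
\begin{equation}\label{eq:blocks}
E_a^Tw=q^{-1/2}\,U_a^T\sum_{i\in S_a}w_i .
\end{equation}
A \emph{path} of length $j$ is a sequence $\ba=(a_1,\ldots,a_j)$ of labels.
We write $E_\ba=E_{a_1}\cdots E_{a_j}$, where the $i$th factor is taken at level $i$.
The empty path gives the identity.
Let $P$ be the projection of $\R^m$ onto its first $m/2$ coordinates.

\begin{definition}
The \emph{tree norm} of $z\in\R^n$ is
\[
\tn z=\max\Big\{|z|,\ C\max_{\ba}|PE_\ba^Tz|\Big\},
\]
where $\ba$ ranges over the paths of length $r$.
When $r=1$ we also define
\[
\|z\|_*=\max\Big\{\tn z,\ q^{-1/2}\sum_{i\in\F_q^2}|z_i|\Big\},
\]
where the $z_i\in\R^m$ are the blocks of $z$.
\end{definition}

Both are maxima of seminorms and lie between $|z|$ and $\sqrt q\,|z|$, so both are norms.
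For distinct paths of equal length, the first position where they differ gives
\begin{equation}\label{eq:coherence}
\|E_\ba^TE_{\ba'}\|\le d/q\le1/(8C^2).
\end{equation}

\section{The Pass Hierarchy}\label{sec:hierarchy}

We begin with the intuition.
The two algorithms and the lower bound follow, and Section~\ref{sec:hierproof} combines them.

\subsection{Our Techniques}

\paragraph{A pointer that cannot be subtracted.}
A natural attempt is to store a pointer in one part of $z$ and let it select a test for the other part.
This fails for large approximation factors.
If the pointer has small norm by itself, then deleting it hardly changes the norm, so an algorithm must also handle inputs that have no pointer.
In the tree norm, the pointer is the \emph{support} of the vector being tested.
The vector $E_aw$ occupies the blocks in $S_a$, which identify $a$, and each of these blocks holds a scaled copy of $U_aw$.
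Any vector on which the test for $a$ is large must reveal $a$ in this way.

\paragraph{One level per pass.}
By \eqref{eq:blocks}, the length $|E_a^Tz|$ does not involve the rotation.
One pass can therefore list the few labels for which it is large.
The next pass undoes their rotations and repeats the search one level down.
Listing heavy candidates in one pass and measuring them in the next is the pattern of the two-pass heavy hitters algorithm of~\cite{BCWY}.
Here the candidates are nearly orthogonal subspaces.

\paragraph{No level can be skipped.}
The hard input is Gaussian, and the deeper labels affect only its covariance.
A short message, viewed through a little noise, responds to a change of covariance through one matrix $H$ of small Frobenius norm.
This is a Gaussian counterpart of the Fourier argument for hidden matching~\cite{GKKRW}.
If the sender does not know $a$, then Lemma~\ref{lem:rotation} makes the response tiny.
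Induction shows that the sender does not know $a$, except on a rare event.
The difficulty is that the Frobenius bound allows the response on this event to be polynomially large.
We split the noise into two independent halves, which writes the response as a product of two first-order terms and removes the dependence on the dimension.

\subsection{Multi-Pass Algorithm}

\begin{lemma}\label{lem:few}
For each $j$ and each $z\ne0$, at most $8C^2$ paths of length $j$ satisfy $|E_\ba^Tz|\ge|z|/(2C)$.
\end{lemma}
\begin{proof}
Take $J$ such paths and place their matrices side by side in a matrix $A$.
The diagonal blocks of $A^TA$ are identities, so \eqref{eq:coherence} gives $\|A\|^2\le1+J/(8C^2)$.
Hence $J/(4C^2)\le|A^Tz|^2/|z|^2\le1+J/(8C^2)$.
\end{proof}

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\Procedure{TreeNorm}{$\epsilon$}
\State $\calL_0\gets\{\text{the empty path}\}$. In the first pass, compute a $(1\pm\epsilon)$-approximation $N$ to $|z|$.
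\For{pass $j=1,\ldots,r$}
\State For each $\ba\in\calL_{j-1}$, sketch all $q^2$ blocks of $E_\ba^Tz$ with the same fresh matrix $G$.
\State Using \eqref{eq:blocks}, estimate $|E_{(\ba,a)}^Tz|$ to within $1\pm\frac1{10}$ for all $\ba\in\calL_{j-1}$ and all labels $a$.
\State $\calL_j\gets$ the paths whose estimate exceeds $0.8N/C$. Abort if $|\calL_j|>8C^2$.
\EndFor
\State In pass $r+1$, compute a $(1\pm\epsilon)$-approximation to $C|PE_\ba^Tz|$ for each $\ba\in\calL_r$.
\State \Return the maximum of $N$ and these approximations.
\EndProcedure
\end{algorithmic}
\caption{An $(r+1)$-pass algorithm for the tree norm.}
\label{alg:tree}
\end{algorithm}

\begin{proposition}\label{prop:multi}
For $\epsilon\le1/10$, Algorithm~\ref{alg:tree} gives a $(1\pm\epsilon)$-approximation to $\tn z$ with $\poly(r,C,d,1/\epsilon)$ bits.
\end{proposition}
\begin{proof}
Use Fact~\ref{fact:ams} with $\delta=2^{-2d}$ throughout.
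If $w=E_\ba^Tz$, the stored vectors $Gw_i$ determine $G\sum_{i\in S_a}w_i$, and $|E_a^Tw|=q^{-1/2}|\sum_{i\in S_a}w_i|$.
The matrix used in a pass is independent of the current list.
There are at most $8C^2(r+2)2^d$ estimates and $2^d\ge m^{32}$, so all of them are accurate with probability at least $0.99$.

If $z=0$ the output is $0$.
Otherwise each listed path has $|E_\ba^Tz|\ge\frac{0.8\cdot0.9}{1.1C}|z|\ge|z|/(2C)$, and by Lemma~\ref{lem:few} the algorithm does not abort.
Suppose that a path of length $r$ has $C|PE_\ba^Tz|\ge|z|$.
Then each prefix $\ba'$ has $|E_{\ba'}^Tz|\ge|z|/C$.
Since $0.9/1.1>0.8$, all the prefixes are listed in turn.
Thus every path that can affect the maximum is in $\calL_r$.

The algorithm keeps $O(C^2d(q^2+\epsilon^{-2}))$ counters.
The entries of $E_\ba$ are dyadic rationals with $O(r\log n)$ bits, because $q$ and the $n_j$ are powers of four.
Each entry is computed from the labels by summing over $O(r)$ intermediate indices, so no large matrix is stored.
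\end{proof}

\subsection{One Pass Algorithm}

\begin{proposition}\label{prop:one}
One pass and $\sqrt n\cdot\poly(r,C,d,1/\epsilon)$ bits suffice for a $(1\pm\epsilon)$-approximation to $\tn z$.
\end{proposition}
\begin{proof}
Choose $g_1,\ldots,g_k\in\{\pm1\}^n$ independently, each with $4$-wise independent entries, and maintain the numbers $\langle g_i,z\rangle$.
They define the vector $\hat z=\frac1k\sum_i\langle g_i,z\rangle g_i$, which has mean $z$ and covariance $\Sigma\preceq2|z|^2I/k$.
Let $\hat z'$ be an independent copy, and let $Q$ be the projection $E_\ba PE_\ba^T$.
Then $\hat z^TQ\hat z'$ has mean $|PE_\ba^Tz|^2$ and variance
\[
\tr(Q\Sigma Q\Sigma)+2z^TQ\Sigma Qz\le(4n/k^2+4/k)|z|^4 .
\]
With $k=O(\sqrt n\,C^2/\epsilon+C^4/\epsilon^2)$, its error is at most $\epsilon|z|^2/C^2$ with probability $2/3$.
The median of $O(rd)$ repetitions is this accurate for all $2^{rd}$ paths at once with probability $0.9$.
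Together with an estimate of $|z|$, this gives $\tn z^2$ to within $\epsilon|z|^2\le\epsilon\tn z^2$.
\end{proof}

\subsection{Lower Bounds}\label{sec:lower}

We consider $k\ge2$ players who hold $X_1,\ldots,X_k\in\R^n$ and write messages of fixed lengths on a blackboard in a fixed order.
All functions are measurable.
A protocol has \emph{$j$ phases} if its messages form $j$ consecutive groups such that a player $h_i$ is silent in the $i$th group and $h_i\ne h_{i+1}$.
The transcript $\Pi$ of a deterministic protocol has the rectangle property: there are sets $A_{\pi,i}$ such that $\Pi=\pi$ if and only if $X_i\in A_{\pi,i}$ for all $i$.
We write $X_{-h}$ for the inputs of all players other than $h$.
Set
\[
R=n^r,\qquad \sigma^2=\frac1{400qrn},\qquad\lambda=\frac2m,\qquad\kappa=\frac{\lambda}{\sigma^2}=800rq^{2r+1}.
\]

The sum of the inputs will be a vector $Z$ that is hidden by masks.
Let $G_1,\ldots,G_k\sim N(0,I)$ be independent and let $V_i=R(G_i-\frac1k\sum_lG_l)$, so that $\sum_iV_i=0$.
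Given $Z$ independent of $V$, we say that \emph{player $h$ holds $Z$} if $X_h=V_h+Z$ and $X_i=V_i$ for $i\ne h$.
For fixed $Z$, changing the holder translates a spherical Gaussian of standard deviation $R$, within its supporting affine space, by a distance $\sqrt2|Z|$.
Therefore
\begin{equation}\label{eq:holder}
\text{changing the holder moves the law of the inputs by at most $|Z|/R$ in total variation.}
\end{equation}

\begin{definition}
A matrix $\Gamma\succeq0$ is \emph{admissible} if $\tr\Gamma=1$ and $\|\Gamma\|\le\lambda$.
Let $0\le j\le r$.
Fix a deterministic protocol with $j$ phases and a player $h$, with $h\ne h_j$ if $j\ge1$.
For an admissible $n_j\times n_j$ matrix $\Gamma$, choose a uniform path $\ba$ of length $j$, draw
\[
Z\sim N\big(0,\ E_\ba\Gamma E_\ba^T+j\sigma^2I\big),
\]
let player $h$ hold $Z$, and run the protocol.
The \emph{view} is $(\ba,\Pi,X_{-h})$, and $\Ex_\Gamma$ denotes expectation over it.
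\end{definition}

The next lemma says that the view reveals little about $\Gamma$.
We measure closeness as in approximate differential privacy~\cite{DKMMN}, with a constant factor and a very small additive term, so that only the additive term grows in the induction.

\begin{lemma}[Hiding Lemma]\label{lem:hiding}
Let $s\ge r\log n$ and $\theta=(56p^4\kappa s/\sqrt m)^p+n^{-r}$.
Define $\delta_0=0$ and $\delta_j=6\kappa s(\delta_{j-1}+4\theta)$.
If a protocol with $j$ phases writes at most $s$ bits, then for all admissible $\Gamma_0,\Gamma_1$ and every function $\psi$ from views to $[0,1]$,
\[
\Ex_{\Gamma_1}\psi\le\tfrac43\Ex_{\Gamma_0}\psi+\delta_j .
\]
\end{lemma}
\begin{proof}
We use induction on $j$, for all protocols and holders at once.
For $j=0$ the view is $V_{-h}$, which does not depend on $\Gamma$.
Let $j\ge1$.

\medskip\noindent\emph{Step 1: interpolation.}
Let $\Delta=\Gamma_1-\Gamma_0$, and let $\Gamma_\tau=\Gamma_0+\tau\Delta$ for $\tau\in[0,1]$.
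Each $\Gamma_\tau$ is admissible.
Both $\Delta$ and $B=E_\ba\Delta E_\ba^T$ have trace zero and norm at most $\lambda$.
Put $\phi(\tau)=\Ex_{\Gamma_\tau}\psi$.
Fix $\tau$ and write
\[
Z=Z'+\sigma W,\qquad Y=V_h+Z',\qquad X_h=Y+\sigma W.
\]
Here $Z'\sim N(0,E_\ba\Gamma_\tau E_\ba^T+(j-1)\sigma^2I)$, and $W\sim N(0,I)$ is independent of $(\ba,V,Z')$.

Given $\ba$, the density $f$ of $Z$ satisfies $\partial_\tau f=\frac12\langle B,\nabla^2f\rangle$.
This density is a convolution, and we put both derivatives on the factor $N(0,\sigma^2I)$.
Given $(\ba,V)$, the value $\psi$ is a bounded function of $Z$.
Since $\tr B=0$, we obtain
\[
\phi'(\tau)=\frac1{2\sigma^2}\Ex\big[\psi\cdot W^TBW\big].
\]
Define
\[
\gamma(\pi,y)=\Pr[y+\sigma W\in A_{\pi,h}],\qquad
H(\pi,y)=\Ex[WW^T-I\mid y+\sigma W\in A_{\pi,h}],
\]
with $H(\pi,y)=0$ when $\gamma(\pi,y)=0$.
Write $H=H(\Pi,Y)$ and $\xi=\langle B,H\rangle$.
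By the rectangle property,
\begin{equation}\label{eq:score}
\xi=\Ex[W^TBW\mid\ba,V,Z',\Pi].
\end{equation}
The view is determined by $(\ba,V,\Pi)$, so $\phi'(\tau)=\Ex[\psi\xi]/(2\sigma^2)$.
Let $\calE$ be the event $\xi>\sigma^2/2$. Then
\begin{equation}\label{eq:ode}
\phi'(\tau)\le\frac14\phi(\tau)+\frac{\Ex[\xi\one_\calE]}{2\sigma^2}.
\end{equation}

\medskip\noindent\emph{Step 2: the event $\calE$ is rare.}
Given $(\ba,V,Z')$, each transcript $\pi$ has probability at most $\gamma(\pi,Y)$.
There are at most $2^s$ transcripts, so $\Pr[\gamma(\Pi,Y)<2^{-2s}]\le2^{-s}\le n^{-r}$.
Outside this event, Lemma~\ref{lem:gauss} gives $\|H\|_F\le\frac12+8s\ln2\le7s$.
It remains to bound the probability of
\[
\calE'=\calE\cap\{\|H\|_F\le7s\},
\]
an event determined by $(\ba,\Pi,Y)$.

Write $\ba=(\ba',a)$, and condition on the last label $a$ and on $W=w$.
Let $X'_h=Y$ and $X'_i=V_i$ for $i\ne h$.
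Then $\Pi$ is the transcript on $X'$ of the protocol in which player $h$ first adds $\sigma w$ to his input.
The vector $Z'=\sum_iX_i'$ has the distribution prescribed at level $j-1$ for the admissible matrix $\Gamma'=E_a\Gamma_\tau E_a^T$.
Make $h_j$ the holder of $Z'$.
Since $\Ex|Z'|^2\le2$, by \eqref{eq:holder} this changes probabilities by at most $\sqrt2\,n^{-r}$.

The view for the first $j-1$ phases now consists of $\ba'$, the messages of those phases, and $X'_{-h_j}$.
It determines all of $\Pi$, because $h_j$ is silent in phase $j$.
It also contains $Y=X'_h$, because $h\ne h_j$.
We may therefore apply the induction hypothesis to the indicator of $\calE'$, comparing $\Gamma'$ with the admissible matrix $I/n_{j-1}$.
Averaging over $a$ and $w$ gives
\[
\Pr[\calE']\le\sqrt2\,n^{-r}+\delta_{j-1}+\tfrac43\Pr\nolimits_0[\calE'],
\]
where $\Pr_0$ refers to the experiment with $I/n_{j-1}$.
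In that experiment $a$ is uniform and independent of $(\ba',\Pi,Y)$.

Fix $(\ba',\Pi,Y)$ with $\|H\|_F\le7s$.
Divide $H'=E_{\ba'}^THE_{\ba'}$ into $n_j\times n_j$ blocks $H'_{il}$, and put $\xi_{il}=\langle U_a\Delta U_a^T,H'_{il}\rangle$.
Then $\xi=\sum_{i,l}(v_a)_i(v_a)_l\,\xi_{il}$, so $\xi^2\le\sum_{i,l}\xi_{il}^2$ by Cauchy--Schwarz.
The triangle inequality in $L_{p/2}$ and Lemma~\ref{lem:rotation} give, over the choice of $a$,
\[
\|\xi\|_p\le\Big(\sum_{i,l}\|\xi_{il}\|_p^2\Big)^{1/2}\le\frac{4p^4\lambda\|H'\|_F}{\sqrt{n_j}}\le\frac{28p^4\lambda s}{\sqrt m}.
\]
By Markov's inequality, $\Pr_0[\calE']\le(56p^4\kappa s/\sqrt m)^p$.
Altogether,
\begin{equation}\label{eq:rare}
\Pr[\calE]\le\delta_{j-1}+3\theta .
\end{equation}

\medskip\noindent\emph{Step 3: the event $\calE$ contributes little.}
We return to the experiment of Step~1.
Let $W'\sim N(0,I)$ be independent of everything else, and put $W_1=(W+W')/\sqrt2$ and $W_2=(W-W')/\sqrt2$.
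These are independent standard Gaussian vectors, and $2W_1^TBW_2=W^TBW-W'^TBW'$.
By \eqref{eq:score} and $\tr B=0$,
\[
\Ex[\xi\one_\calE]=2\Ex[W_1^TBW_2\one_\calE].
\]
Let $\tilde Y=Y+\sigma W_1/\sqrt2$, so that $X_h=\tilde Y+\sigma W_2/\sqrt2$, and condition on $(\ba,\tilde Y)$.
The vector $W_2$ is still standard Gaussian and independent of $(W_1,V,Z')$.
The vector $W_1$ is Gaussian with covariance $\preceq I$ and mean $\mu=\frac\sigma{\sqrt2}\Sigma^{-1}\tilde Y$, where $\Sigma$ is the covariance of $\tilde Y$ given $\ba$.
The mask $V_h$ ensures that $\Sigma\succeq R^2I/2$.
Hence
\[
\Ex|\mu|^2=\frac{\sigma^2}2\Ex\tr\Sigma^{-1}\le\frac{\sigma^2n}{R^2}\le n^{-r}.
\]

For a transcript $\pi$, the event $\calE_\pi=\calE\cap\{\Pi=\pi\}$ is the intersection of
\[
\{\tilde Y+\sigma W_2/\sqrt2\in A_{\pi,h}\}
\quad\text{and}\quad
\{V_i\in A_{\pi,i}\text{ for all }i\ne h,\ \ \langle B,H(\pi,Y)\rangle>\sigma^2/2\}.
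\]
Under our conditioning the first event depends only on $W_2$, and the second only on $(V,Z')$.
So $W_1$ and $W_2$ remain independent when we also condition on $\calE_\pi$.
Let $u_1,u_2$ be their conditional means, and let $\beta_\pi=\Pr[\calE_\pi\mid\ba,\tilde Y]$.
If $\beta_\pi>0$, Lemma~\ref{lem:gauss} gives
\[
2u_1^TBu_2\le\lambda(|u_1|^2+|u_2|^2)\le\lambda\big(2|\mu|^2+6\ln(1/\beta_\pi)\big).
\]
Multiply by $\beta_\pi$ and use the inequality $\beta\ln(1/\beta)\le\beta\ln(1/x)+x$ with $x=2^{-2s}$.
Summing over $\pi$, taking expectations, and applying \eqref{eq:rare}, we get
\[
\Ex[\xi\one_\calE]\le\lambda\big(2n^{-r}+9s\Pr[\calE]+6\cdot2^{-s}\big)\le9\lambda s(\delta_{j-1}+4\theta).
\]

Now \eqref{eq:ode} reads $\phi'\le\frac14\phi+\frac34\delta_j$ on $[0,1]$.
Thus $\phi(1)\le e^{1/4}(\phi(0)+\frac34\delta_j)$, and $e^{1/4}<4/3$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\|\cdot\|$ be the tree norm or, if $r=1$, the norm $\|\cdot\|_*$.
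Suppose that $k$ players, $2\le k\le r+1$, hold integer vectors with entries at most $n^{r+5}$ in absolute value and with sum $z$.
If the last bit of a public-coin protocol with $r+1$ phases distinguishes $\|z\|\le3n^2$ from $\|z\|>3Dn^2$, then the length of the protocol is at least
\[
\frac{m^{p/(2p+2r)}}{10^6\,p^4r^2q^{2r+1}\log n}.
\]
\end{theorem}
\begin{proof}
Use the experiment at level $r$ with holder $h_{r+1}$ and with the admissible matrices $\Gamma_0=2(I-P)/m$ and $\Gamma_1=2P/m$.
For $b\in\{0,1\}$ we have $Z=E_\ba y+e$, where $y\sim N(0,\Gamma_b)$ and $\Ex|e|^2=1/(400q)$.
Each player multiplies his vector by $n^2$ and rounds it to integers, using $0$ instead if the result is out of range.

The variable $|y|^2$ has mean $1$ and variance $4/m$, so $\frac12\le|y|\le2$ except with probability $8/m$.
By Markov's inequality, $|e|\le1/(2\sqrt q)$ except with probability $0.01$.
Since $\Ex\sum_i|X_i|^2\le n^{2r+2}$, all vectors are in range except with probability $n^{-2}$.
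These failure probabilities total less than $0.02$.
Before scaling, the rounding errors have total length at most $kn^{-3/2}\le1/(2\sqrt q)$.
Recall that $\|\cdot\|\le\sqrt q\,|\cdot|$.
So, with probability at least $0.98$, we have both $\frac12\le|y|\le2$ and $\|z/n^2-E_\ba y\|\le1$.

If $b=0$ then $Py=0$.
By \eqref{eq:coherence} every other path contributes at most $|y|$ to $\|E_\ba y\|$, and the extra term of $\|\cdot\|_*$ equals $|y|$.
Hence $\|z\|\le3n^2$.
If $b=1$ then $Py=y$, and $\|z\|\ge(C/2-1)n^2>3Dn^2$.
The protocol therefore answers ``far'' with probability at least $0.64$ when $b=1$, and at most $0.36$ when $b=0$.

Let $s$ be the larger of the length of the protocol and $r\log n$.
For each value of the public coins the answer is a function of the view, because the holder is silent in the last phase.
Lemma~\ref{lem:hiding}, averaged over the coins, gives $\delta_r\ge0.64-\frac43\cdot0.36=0.16$.
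Summing a geometric series gives
\[
\delta_r\le5(6\kappa s)^r\big((56p^4\kappa s/\sqrt m)^p+n^{-r}\big).
\]
If $1000p^4\kappa s\le m^{p/(2p+2r)}$, the right side is at most $5\cdot0.006^r(0.056^p+1)<0.04$, a contradiction.
The theorem follows because $\kappa=800rq^{2r+1}$ and the length is at least $s/(r\log n)$.
\end{proof}

\subsection{Proof of the Hierarchy}\label{sec:hierproof}

\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}]
Take the tree norm with $p=2r\log m$.
Then $q=O(D^3r\log^2m)$, so the assumption $m\ge q^{2r}$ holds when $c$ is large enough.
Propositions~\ref{prop:multi} and~\ref{prop:one} give the first two statements.

For the third, let $k=r+1$ players insert their vectors into a stream one after another.
They simulate an $r$-pass algorithm by writing its memory on the blackboard, and the final message is the answer.
This takes $r(r+1)$ messages, which we divide into $r+1$ consecutive groups of $r$.
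Each group omits exactly one player, and that player speaks first in the next group.
So the protocol has $r+1$ phases.
A $D$-approximation separates the two cases of Theorem~\ref{thm:lower}.
Finally,
\[
m^{p/(2p+2r)}\ge m^{1/2-r/(2p)}\ge\frac{\sqrt m}2=\frac{\sqrt n}{2q^r},
\]
so the algorithm uses at least $\sqrt n/\Lambda^{O(r)}$ bits.

For $\dtep$, take $k=2$ with inputs $x$ and $-y$.
The $r$ messages, padded to a common length, and the answer form $r+1$ phases, so the lower bound applies.
The upper bounds carry over because each pass computes a linear function of $z$.
One player sends its value on her own vector, along with the current list and the estimate $N$ once these are known.
The other player subtracts his value and begins the next pass.
\end{proof}

\section{The Cost of Linearity}\label{sec:linear}

\subsection{From Protocols to Linear Sketches}

A sum of $t$ near vectors is still near if the threshold is multiplied by $t$.
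An $s$-bit protocol run on the sum spends only $O(s/t)$ bits of information on some summand.
This is the direct sum argument of~\cite{BJKS,AJP,AKR}, used here when $s/t$ is large.
We then pass from small information to a small Fourier norm by the truncation that underlies~\cite{BW,KLLRX}.

Fix the threshold $\rho$.
Let $Q_0$ and $Q_1$ be the sets of $z\in\{-2M,\ldots,2M\}^n$ with $\|z\|\le\rho$ and with $\|z\|>2tD\rho$, respectively.
After multiplying $s$ by a constant, we may assume that the protocol errs with probability at most $0.01$.
We run it with threshold $t\rho$, and say that it \emph{accepts} when it answers ``near''.

Let $N=200tMn$, and represent the elements of the group $\Z_N^n$ by vectors in $\{0,\ldots,N-1\}^n$.
Let $u$ be uniform in the group and let $y$ be an integer vector with entries bounded by $2tM$.
Then the representatives of $u+y$ and $u$ differ by exactly $y$, except with probability $0.01$.
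Since the set of inputs is finite, we may assume that the public coins take finitely many values.
For $\Phi:\Z_N^n\to\R$, write $\Phi(z)=\sum_\omega\hat\Phi(\omega)e^{2\pi i\langle\omega,z\rangle/N}$.

\begin{lemma}\label{lem:fourier}
Let $K=20(1+s/t)$.
For every distribution $\mu$ on $Q_0$ there is $\Phi:\Z_N^n\to\R$ such that $\sum_\omega|\hat\Phi(\omega)|\le2^K$, $\Ex_\mu\Phi\ge0.88$, and $\Phi\le0.02$ on $Q_1$.
\end{lemma}
\begin{proof}
Let $X_0$ be uniform and let $X_j=X_{j-1}+z_j$ for $j\in[t]$, with the $z_j\sim\mu$ independent.
Let $\Pi$ consist of the public coins and the transcript, including the answer, on $(X_0,X_t)$.
The walk is a Markov chain, so
\[
\sum_{j=1}^tI(\Pi;X_{j-1}\mid X_j)\le\sum_{j=1}^tI(\Pi;X_{j-1}\mid X_j,\ldots,X_t)\le I(\Pi;X_0,\ldots,X_t)\le s .
\]
The same holds for the reversed walk.
Hence for some $j$ the pair $(U,U')=(X_{j-1},X_j)$ satisfies
\begin{equation}\label{eq:info}
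I(\Pi;U\mid U')+I(\Pi;U'\mid U)\le2s/t .
\end{equation}

For arbitrary $u,u'$, run the protocol on $u-z_1-\cdots-z_{j-1}$ and $u'+z_{j+1}+\cdots+z_t$.
The two players use independent steps, so the probability of an outcome $\pi$ factors as $a_\pi(u)b_\pi(u')$ with nonnegative factors.
On the support of $(U,U')$ this is the conditional law of $\Pi$.
Put
\[
\alpha_\pi(u)=\Ex[b_\pi(U')\mid U=u],\qquad\beta_\pi(u')=\Ex[a_\pi(U)\mid U'=u'].
\]
Then $\sum_\pi a_\pi(u)\alpha_\pi(u)=\sum_\pi\beta_\pi(u')b_\pi(u')=1$.
The two terms of \eqref{eq:info} are the expectations of
\[
\log\frac{a_\Pi(U)}{\beta_\Pi(U')}\qquad\text{and}\qquad\log\frac{b_\Pi(U')}{\alpha_\Pi(U)} .
\]
The negative part of a log-likelihood ratio has expectation at most $1$, because $\log x\le x$.
By Markov's inequality, both logarithms are at most $K$ except with probability $(2s/t+2)/K=0.1$.
Define
\[
\Psi(u,u')=\sum_{\pi\text{ accepting}}\min\{a_\pi(u),2^K\beta_\pi(u')\}\cdot\min\{b_\pi(u'),2^K\alpha_\pi(u)\}
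\]
and $\Phi(z)=\Ex_u\Psi(u,u+z)$, where $u$ is uniform.

The protocol accepts $(X_0,X_t)$ with probability at least $0.98$.
The minima have no effect when both logarithms are at most $K$, so $\Ex_\mu\Phi\ge0.88$.
For every pair $(u,u')$, the value $\Psi(u,u')$ is at most the acceptance probability.
Adding $t-1$ vectors of $Q_0$ to a vector of $Q_1$ leaves its norm above $tD\rho$.
Hence $\Phi\le0.02$ on $Q_1$.

For the Fourier norm, define functions of an accepting $\pi$ and two real numbers $x,x'\ge0$ by
\[
f_u=\one\{x\le a_\pi(u),\ x'\le2^K\alpha_\pi(u)\},\qquad
g_{u'}=\one\{x\le2^K\beta_\pi(u'),\ x'\le b_\pi(u')\}.
\]
In $L_2$ of counting measure times Lebesgue measure, $\Psi(u,u')=\langle f_u,g_{u'}\rangle$, and all these functions have squared norm at most $2^K$.
By Cauchy--Schwarz and Parseval's identity,
\[
\sum_\omega|\hat\Phi(\omega)|\le\sum_\omega\|\hat f(-\omega)\|\,\|\hat g(\omega)\|\le\big(\Ex_u\|f_u\|^2\cdot\Ex_{u'}\|g_{u'}\|^2\big)^{1/2}\le2^K.\qedhere
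\]
\end{proof}

\subsection{Two Message Protocol}

To match Lemma~\ref{lem:fourier} we need a protocol whose cost is nearly linear in $C$.
The extra term in $\|\cdot\|_*$ makes this possible, because it lets the players find the heavy labels from a sample of $O(Cd)$ blocks.
The sample is produced by the hash functions of~\cite{DIIM}, reduced modulo two.

\begin{proposition}\label{prop:two}
For $r=1$ and $X=(\R^n,\|\cdot\|_*)$, the problem $\dtep(X,20)$ has a two-message protocol with $O(Cd\log q)$ bits.
\end{proposition}
\begin{proof}
Scale so that $\rho=1$.
Let $z=x-y$ and $K=Cd$.
Put $w_i=q^{-1/2}|z_i|$ and $w(S)=\sum_{i\in S}w_i$.
Note that $\sum_iw_i^2=|z|^2/q$ and $|PE_a^Tz|\le w(S_a)$.

For each block $i$, publicly draw $g_i\sim N(0,I)$ and a uniform $\vartheta_i\in[0,1)$.
Alice computes the bit $\lfloor Kq^{-1/2}\langle g_i,x_i\rangle+\vartheta_i\rfloor\bmod2$, and Bob does the same with $y_i$.
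Let $T$ be the set of blocks where their bits differ.
Blocks belong to $T$ independently, and $\Pr[i\in T]=\Ex\operatorname{dist}(Kw_ig,2\Z)$ for $g\sim N(0,1)$.
Since $|u|-u^2\le\operatorname{dist}(u,2\Z)\le|u|$ and $\frac34\le\Ex|g|\le1$, whenever $|z|\le2$ every set $S$ satisfies
\begin{equation}\label{eq:sample}
\tfrac34Kw(S)-d\le\Ex|T\cap S|\le Kw(S).
\end{equation}
Here we used $K^2\sum_iw_i^2\le4C^2d^2/q\le d$.

\emph{First message.}
Alice sends a Euclidean test (Fact~\ref{fact:test}) for $x$ with error $0.01$.
She also sends $\lceil6K\log(q^2+1)\rceil+7$ random parities of her bits, from which Bob obtains the same parities of $\one_T$.
Except with probability $0.01$, no other set of size at most $6K$ has these parities.
So Bob either recovers $T$ or learns that $|T|>6K$.
In the first case he forms the list $\calL=\{a:|T\cap S_a|\ge6d\}$.

\emph{Second message.}
Bob announces ``far'' if the Euclidean test says so, if $|T|>6K$, or if $|\calL|>2C$.
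Otherwise he sends $\calL$ and, for each $a\in\calL$, a Euclidean test for $CPE_a^Ty$ with error $1/(200C)$.
Alice answers ``far'' if and only if Bob announced it or one of these tests says so.
The total length is $O(Cd\log q)$.

\emph{Near inputs.}
Let $\|z\|_*\le1$, so that $\sum_iw_i\le1$.
We claim that at most $2C$ labels have $w(S_a)>1/C$.
If not, take $2C+1$ of them.
Each of their sets shares at most $2Cd$ blocks with the others, and by Cauchy--Schwarz these blocks weigh at most $\sqrt{2Cd/q}<1/(2C)$.
The unshared parts are disjoint and each weighs more than $1/(2C)$, a contradiction.
By \eqref{eq:sample} and the Chernoff bound, $|T|\le6K$ and no label with $w(S_a)\le1/C$ enters $\calL$, except with probability $2^{-6K}+2^d\cdot2^{-6d}$.
All the tested differences have length at most $1$.
The answer is therefore ``near'' with probability at least $0.9$.

\emph{Far inputs.}
Let $\|z\|_*>20$.
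If $|z|>2$, the first Euclidean test detects it.
Otherwise \eqref{eq:sample} applies, and there are two cases.
If $\sum_iw_i>20$, then $\Ex|T|\ge14K$.
If $C|PE_a^Tz|>20$ for some $a$, then $w(S_a)>20/C$ and $\Ex|T\cap S_a|\ge14d$.
Each count has variance at most its mean.
By Chebyshev's inequality, with probability at least $0.99$ we have $|T|>6K$ in the first case and $|T\cap S_a|\ge6d$ in the second.
So Bob announces ``far'', or the test for $a$ is run and says ``far'', with probability at least $0.9$.
\end{proof}

\subsection{Proofs of the Tradeoff}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The real functions with $\sum_\omega|\hat\Phi(\omega)|\le2^K$ and $\Phi\le0.02$ on $Q_1$ form a compact convex set.
By Lemma~\ref{lem:fourier} and the minimax theorem, one of them satisfies $\Phi\ge0.88$ on all of $Q_0$.
Let $A=\sum_\omega|\hat\Phi(\omega)|$, and sample $\omega$ with probability $|\hat\Phi(\omega)|/A$.
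The real part of
\[
A\,\frac{\hat\Phi(\omega)}{|\hat\Phi(\omega)|}\,e^{2\pi i\langle\omega,x-y\rangle/N}
\]
is an unbiased estimator of $\Phi(x-y)$ and is bounded by $2^K$.
The average of $O(4^K)$ samples is within $0.1$ of the mean with probability $0.9$.
For each sample, the players send the fractional parts of $\langle\omega,x\rangle/N$ and $\langle\omega,y\rangle/N$ to $K+O(1)$ bits, which adds an error of at most $0.1$.
The referee compares the average with $1/2$.
This is a linear sketch of size $O(K4^K)=2^{O(1+s/t)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Take the norm $\|\cdot\|_*$ with $r=1$, $p=2$, $D=t$, and $m=4^{c\ell}$ for a large integer constant $c$.
Then $d=64c\ell$ and $q=O(ct^3\ell)=O(c\,2^{4\ell})$, so $m\ge q^2$.
Proposition~\ref{prop:two} gives a protocol with $O(t\ell\log(t\ell))$ bits.
One message followed by the answer forms two phases.
By Theorem~\ref{thm:lower}, their total length is $\Omega(m^{1/3}/(q^3\log n))$, which exceeds $2^\ell+1$ when $c$ is large enough.
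\end{proof}

\appendix

\section{Conditioning a Gaussian Vector}\label{app:gauss}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
For a real random variable $\xi$ and $x>0$, Jensen's inequality gives
\[
x\Ex[\xi\mid\calE]\le\ln\Ex e^{x\xi}+\ln(1/\gamma).
\]
For the first statement take $\xi=\langle e,W-\Ex W\rangle$ with $|e|=1$.
Then $\ln\Ex e^{x\xi}\le x^2/2$, and we optimize over $x$ and $e$.

For the second take $\xi=\langle Q,WW^T-I\rangle$, where $Q$ is symmetric and its eigenvalues $\eta_i$ satisfy $\sum_i\eta_i^2=1$.
For $x=1/4$,
\[
\ln\Ex e^{x\xi}=\sum_i\Big(-x\eta_i-\tfrac12\ln(1-2x\eta_i)\Big)\le\sum_i\frac{x^2\eta_i^2}{1-2x|\eta_i|}\le\frac18 .
\]
Hence $\Ex[\xi\mid\calE]\le\frac12+4\ln(1/\gamma)$, and we maximize over $Q$.
\end{proof}

\section{Moments of the Rotations}\label{app:rotation}

\begin{proof}[Proof of Lemma~\ref{lem:rotation}]
Write $\nu=n_j$.
We may assume that $\|\Delta\|\le1$ and that $H$ is symmetric.
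The quantity $\xi=\langle U_a\Delta U_a^T,H\rangle$ has degree at most two in each of the four sign vectors.
Since $p$ is even, $\Ex|\xi|^p$ is the same as for fully independent signs, which we use from now on.
By Fact~\ref{fact:bonami} it suffices to show that $\Ex\xi^2\le12\|H\|_F^2/\nu$.

For fixed symmetric matrices $A,G$ and a random diagonal sign matrix $\Theta$,
\begin{equation}\label{eq:signs}
\Ex\langle\Theta A\Theta,G\rangle^2=\Big(\sum_kA_{kk}G_{kk}\Big)^2+2\sum_{k\ne l}A_{kl}^2G_{kl}^2 .
\end{equation}
Let $A$ be a random symmetric matrix with trace zero and norm at most one, and define
\[
\off(A)=\max_{k\ne l}\Ex A_{kl}^2,\qquad\dia(A)=\max_{|h|=1}\Ex\Big(\sum_kh_kA_{kk}\Big)^2 .
\]
Let $A^+=F\Theta A\Theta F$, with $\Theta$ independent of $A$.
This matrix also has trace zero and norm at most one.

For a unit vector $h$ we have $\sum_kh_kA^+_{kk}=\langle\Theta A\Theta,G\rangle$ with $G=F\operatorname{diag}(h)F$.
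This $G$ has a constant diagonal and $\|G\|_F=1$.
The first term of \eqref{eq:signs} vanishes, so
\[
\dia(A^+)\le2\off(A).
\]
Each entry of $A^+$ equals $\langle\Theta A\Theta,G\rangle$ for a symmetric $G$ whose entries are at most $1/\nu$ in absolute value.
The diagonal of this $G$ has length at most $\nu^{-1/2}$, and $\|A\|_F^2\le\nu$.
So \eqref{eq:signs} gives
\[
\off(A^+)\le(\dia(A)+2)/\nu .
\]
Start from $A=\Delta$ and apply these two inequalities three times.
The pair $(\off,\dia)$ is bounded in turn by
\[
(1,\ \nu),\qquad(2,\ 2),\qquad(4/\nu,\ 4),\qquad(6/\nu,\ 8/\nu).
\]
A last use of \eqref{eq:signs}, with $\Theta=\Theta_4$ and $G=H$, gives $\Ex\xi^2\le12\|H\|_F^2/\nu$.
\end{proof}

\end{document}
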